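\documentclass[]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\ze{\zeta}
\def\ph{\varphi}
\def\ps{\psi}
\def\om{\omega}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\x{\times}
\def\p{\partial}
\let\on=\operatorname
\def\L{\mathcal L}
\def\G{\mathcal G}
\def\Diff{\on{Diff}}
\def\Dens{\on{Dens}}
\def\Prob{\on{Prob}}
\def\Vol{\on{Vol}}
\def\R{{\mathbb R}}

\begin{document}
\title[Invariant tensor fields on the space of smooth densities]
{Diffeomorphism invariant tensor fields and connections on the space of smooth densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chentsov's Theorem; Information Geometry; Invariant Tensor Fields; Space of Densities;
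Groups of Diffeomorphisms}
\subjclass[2020]{Primary 58B20, 58D15, 53B12}

\begin{abstract}
On a closed connected manifold of dimension $m\ge2$ we classify the diffeomorphism invariant tensor
fields of all orders on the space of smooth positive probability densities. The invariant connections
are the $\al$-connections of Amari and Chentsov, and the invariant symmetric tensor fields are those
known from statistics. Other invariants exist exactly from order $m+1$ or $2m$ on, depending on the
manifold. The classification disproves a conjecture of Michor.
\end{abstract}

\maketitle

\subsection*{Introduction}
Information geometry equips a space of probability densities with the Fisher--Rao metric and with the
one-parameter family of $\al$-connections \cite{AN}. Chentsov \cite{Cen} characterized both, on finite
sample spaces, by their invariance under sufficient statistics. His theorem was extended to general
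sample spaces in \cite{AJLS} and to tensors of all orders in \cite{SAJL}: the invariant tensor fields
are the linear combinations of tensor products, with the arguments in any order, of
\[
\tau^k_\mu(\al_1,\dots,\al_k)=\int \frac{\al_1}{\mu}\cdots\frac{\al_k}{\mu}\,\mu\,.
\]
We call such tensor fields \emph{classical}. Here $\tau^2$ is the Fisher--Rao metric and $\tau^3$ is
the Amari--Chentsov tensor.

On the space $\Prob(M)$ of smooth positive probability densities on a fixed manifold $M$, the natural
symmetries are just the diffeomorphisms of $M$. Bauer, Bruveris and Michor \cite{BBM} proved that they
suffice to determine the metric. This raises the question of how much of the remaining structure they
determine. Our main theorem classifies the invariant tensor fields of every order, and it gives the
following answer. We call $M$ \emph{chiral} if it is orientable and has no orientation reversing
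diffeomorphism.

\begin{theorem*}
Let $M$ be a closed connected manifold of dimension $m\ge2$, and let $\Diff(M)$ act on $\Prob(M)$.
\begin{enumerate}
\item[(a)] Every invariant linear connection is an $\al$-connection. Every invariant $3$-tensor field
is a multiple of the Amari--Chentsov tensor.
\item[(b)] Every invariant symmetric tensor field is classical. Every invariant tensor field agrees
with a classical one on all submanifolds of $\Prob(M)$ of dimension less than $m$.
\item[(c)] The invariant $k$-tensor fields form a finite-dimensional space. If $M$ is chiral, they are
all classical if and only if $k\le m$. Otherwise they are all classical if and only if $k\le 2m-1$.
\end{enumerate}
\end{theorem*}

Part (a) completes Chentsov's theorem for smooth densities; for the geometry of the $\al$-connections
in this setting see \cite{LM,BLM}. We also show that real analytic or convex invariant divergences are
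invariant under sufficient statistics, and we compute the cohomology of the invariant differential
forms.

The problem of finding all invariant tensor fields was posed by Michor \cite{Mic}, for compact manifolds
with corners. He conjectured that they are generated by functions of the total mass, the $\tau^k$, and
integrals of forms of the type $f_0\,df_1\wedge\dots\wedge df_m$ with $f_i=\al_i/\mu$. We solve the
problem for closed manifolds; boundary terms are not treated. The conjecture fails in every order
$k\ge 2m$, and no finite set of operations generates all the invariant operators that occur. The answer
is given instead by one linear equation for polynomials of bounded degree. The implication from
diffeomorphism invariance to being classical is also mentioned in the introduction of \cite{SAJL};
part (c) gives its exact range.

The closest earlier results on higher orders are algebraic. Mathieu \cite{Mat} and Ren and Schedler
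\cite{RS} studied invariant multidifferential operators on symplectic manifolds. Their work covers the
spaces $H_n$ below for $m=2$, including finite dimensionality and the failure of finite generation.
Etingof and Schedler \cite{ES} proved a finiteness theorem for invariant functionals on affine
varieties, and computed these functionals for symmetric powers of a variety with a volume form. This is
an algebraic counterpart of the first statement in (b).

\subsection*{The space of densities}
Throughout, $M$ is closed and connected, and $m=\dim M\ge2$ except in the last section. The set
$\Dens_+(M)$ of smooth positive densities is an open cone in the Fr\'echet space $\Ga(\Vol(M))$, and
$\Prob(M)$ is its intersection with the hyperplane $\mu(M)=1$. We use the calculus of \cite{KM}. For a
tangent vector $\al_i$ at $\mu$ we always write $f_i=\al_i/\mu\in C^\infty(M)$. By Moser's theorem
\cite{Mos}, the identity component $\Diff_0(M)$ acts transitively on the positive densities of a given
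total mass; see \cite{BMPR} for a version that includes non-orientable manifolds.

A \emph{$k$-tensor field} $T$ assigns to each $\mu$ a continuous $k$-linear form $T_\mu$ on the tangent
space. No regularity in $\mu$ is assumed. It is invariant under $\ph\in\Diff(M)$ if
$T_{\ph^*\mu}(\ph^*\al_1,\dots,\ph^*\al_k)=T_\mu(\al_1,\dots,\al_k)$. A \emph{linear connection} on
$\Prob(M)$ has the form $\nabla_\al\be=d\be(\al)+\Ga_\mu(\al,\be)$ with $\Ga_\mu$ continuous and
bilinear. The $\al$-connection with parameter $s\in\R$ is given by
\[
\Ga_\mu(\al_1,\al_2)=-\frac{1+s}2\Big(f_1f_2-\int_M f_1f_2\,\mu\Big)\mu\,.
\]

A \emph{$\mu$-chart} is a chart in which $\mu=|dx_1\wedge\dots\wedge dx_m|$. If $\mu=\rho\,|dx|$ in a
chart centered at some point, we obtain a $\mu$-chart near that point by keeping $x_1,\dots,x_{m-1}$
and replacing $x_m$ by
\begin{equation}\tag{$*$}
\int_0^{x_m}\rho(x_1,\dots,x_{m-1},t)\,dt\,.
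\end{equation}

\subsection*{The invariant tensor fields}
Let $\xi=(\xi_{ai})$ be an $m\x n$ matrix of variables with columns $\xi_1,\dots,\xi_n$, and let $S_n$
be the space of real polynomials in $\xi$, with $S_0=\R$. Each $p\in S_n$ is the symbol of an $n$-linear
differential operator $P$ on $\R^m$ with constant coefficients: the monomial
$\xi_1^{\ga_1}\cdots\xi_n^{\ga_n}$ corresponds to $\p^{\ga_1}f_1\cdots\p^{\ga_n}f_n$. For an integer
$b\ge0$ let $H_n^b$ be the space of all $p\in S_n$ with
\begin{equation}\tag{$**$}
p(A\xi)=(\det A)^b\,p(\xi)\quad\text{for all }A\in GL(m,\R)\,,\qquad
\sum_{i=1}^n\xi_{2i}\,\frac{\p^2p}{\p\xi_{1i}^2}=0\,.
\end{equation}
We call $b$ the \emph{weight} and put $H_n=\bigoplus_b H_n^b$. A polynomial of weight $b$ is homogeneous
of degree $b$ in each row of $\xi$.

We shall see that for $p\in H_n^b$ the operator $P$, evaluated in $\mu$-charts, defines an operator
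$P_\mu$ on $M$. If $b$ is odd, we require that $M$ be oriented and use positively oriented charts. For
example, $p=1$ gives the product, and $p=\det\xi$ gives the bracket
$\{f_1,\dots,f_m\}=df_1\wedge\dots\wedge df_m/\mu$. We obtain the \emph{local tensor fields}
\[
T^p_\mu(\al_0,\dots,\al_n)=\int_M f_0\,P_\mu(f_1,\dots,f_n)\,\mu\,.
\]
They are smooth in $\mu$: by $(*)$, in a fixed chart $P_\mu(f_1,\dots,f_n)$ is a polynomial in $1/\rho$
and in the jets of $\rho$ and the $f_i$.

For a partition $\pi$ of the set $\{1,\dots,k\}$ let $H_\pi=\bigotimes_{B\in\pi}H_{|B|-1}$. For
$p=\bigotimes_B p_B$ put
\[
T^{\pi,p}_\mu(\al_1,\dots,\al_k)=\prod_{B\in\pi}T^{p_B}_\mu\big((\al_i)_{i\in B}\big)\,,
\]
with the elements of each block in increasing order, and extend linearly in $p$. Given a group
$\Diff_0(M)\subseteq\G\subseteq\Diff(M)$, let $H_\pi^\G$ be the sum of those spaces
$\bigotimes_B H^{b_B}_{|B|-1}$ whose weights satisfy:
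\begin{itemize}
\item no condition, if $M$ is orientable and $\G$ preserves the orientation;
\item $\sum_B b_B$ is even, if $M$ is orientable and $\G$ does not preserve the orientation;
\item every $b_B$ is even, if $M$ is not orientable.
\end{itemize}

\begin{maintheorem*}
Let $M$ be a closed connected manifold of dimension $m\ge 2$, and let
$\Diff_0(M)\subseteq\G\subseteq\Diff(M)$. The $\G$-invariant $k$-tensor fields on $\Dens_+(M)$ are
exactly the sums
\[
T_\mu=\sum_\pi T_\mu^{\pi,\,p_\pi(\mu(M))}\,,\qquad p_\pi:\R_{>0}\to H_\pi^\G\,,
\]
over all partitions of $\{1,\dots,k\}$. The functions $p_\pi$ are unique, and $T$ is smooth if and only
if they are. The $\G$-invariant $k$-tensor fields on $\Prob(M)$ are exactly the sums
$\sum_\pi T^{\pi,p_\pi}$ over the partitions without one-element blocks, with unique
$p_\pi\in H_\pi^\G$. Moreover:
\begin{enumerate}
\item[(i)] $H_n^0=\R$, and $H_n^1$ is spanned by the $m\x m$ minors of $\xi$.
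\item[(ii)] $H_n^b=0$ for $b>n(n-1)/2$. In particular $H_n$ is finite-dimensional.
\item[(iii)] If $n<2m-1$, then $H_n^b=0$ for all $b\ge2$. If $n\ge 2m-1$, then $H_n^2\ne0$.
\item[(iv)] If $p\in H^b_n$ with $b\ge1$, and if $f_1,\dots,f_n$ span a vector space of dimension less
than $m$, then $P_\mu(f_1,\dots,f_n)=0$.
\end{enumerate}
\end{maintheorem*}

Since $H_0=H_1=\R$, the case $k=2$ is the theorem of \cite{BBM}. The generators in Michor's conjecture
have weight $0$ or $1$. By (iii) and uniqueness, the local tensor fields of these weights generate all
invariants in the orders $k<2m$, and in no order $k\ge2m$.

Let us deduce the Theorem of the introduction, taking $\G=\Diff(M)$. The classical tensor fields are
those in which all weights vanish. A block of weight $1$ has at least $m+1$ elements, and a block of
weight $\ge2$ has at least $2m$ elements. Thus a positive total weight requires $k\ge m+1$, and a
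positive even total weight requires $k\ge2m$. In each order allowed by these bounds, the partition with
one block gives an example of weight $1$ or $2$, respectively. Together with (ii) this proves (c).

By (iv), an invariant tensor field agrees with its part of weight zero on each subspace of dimension
less than $m$ of a tangent space. A symmetric tensor is determined by its restrictions to lines, so it
equals the symmetrization of that part. This proves (b).

No closed surface is chiral. Hence by (c) every invariant $3$-tensor field is classical for all
$m\ge2$, and so it is a multiple of $\tau^3$. Since $\Diff(M)$ acts by affine maps, a connection is
invariant if and only if $\Ga$ is. In that case
$\tau^2(\Ga(\al_1,\al_2),\al_3)=C\,\tau^3(\al_1,\al_2,\al_3)$ for a constant $C$. This means
$\Ga_\mu(\al_1,\al_2)=C(f_1f_2-\int_M f_1f_2\,\mu)\mu$, and (a) follows.

\subsection*{Relations to divergences.}
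A divergence is a function of two densities. More generally, consider functions $F$ on $\Prob(M)^r$
that are invariant under the diagonal action of $\Diff(M)$. The likelihood ratios
$(\mu_2/\mu_1,\dots,\mu_r/\mu_1)$ form a minimal sufficient statistic for $\mu_1,\dots,\mu_r$. We
therefore call $F$ \emph{invariant under sufficient statistics} if it depends only on their joint law
under $\mu_1$. We call $F$ \emph{real analytic} if it is smooth, and real analytic along affine lines.

\begin{corollary*}
If $r\le m$, then every real analytic $\Diff(M)$-invariant function on $\Prob(M)^r$ is invariant under
sufficient statistics. In particular this holds for divergences. It fails for $r>m$, and for merely
smooth functions it fails already for $r=2$.
\end{corollary*}

\begin{proof}
Put $\mu=\mu_1$ and $\al_j=\mu_{j+1}-\mu$. The function
$t\mapsto F(\mu,\mu+t\al_1,\dots,\mu+t\al_{r-1})$ is real analytic near $[0,1]$. The partial derivatives
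of $F$ at $(\mu,\dots,\mu)$ are invariant tensor fields, and the Taylor coefficients at $t=0$ are
obtained by evaluating them on the $r-1<m$ vectors $\al_j$. By part (b) of the Theorem these
coefficients are fixed polynomials in the joint moments of the $f_j=\al_j/\mu$. So the joint law
determines the value at $t=1$.

For the counterexamples, let the $f_j$ be supported in an open cube of a $\mu$-chart. Divide it into
$2^m$ equal cubes and put a rescaled copy of $(f_j)$ into each of them. The joint law is unchanged, but
the real analytic invariant $\int_M\{f_1,\dots,f_m\}^2\mu$ is multiplied by $4^m$.

For $r=2$ let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on
$[2,\infty)$. Let $F$ be the sum of $\chi(|\det\on{Hess}f_1(x)|)$ over the critical points $x$ of $f_1$,
with Hessians taken in $\mu$-charts. The critical points with $|\det\on{Hess}f_1|\ge\frac12$ form a
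compact discrete set, so $F$ is finite, and it is smooth by the implicit function theorem. The same
operation multiplies $F$ by at least $2^m$.
\end{proof}

For convex functions there is no restriction on $r$. For a convex, positively homogeneous
$\Phi:\R^r\to\R$ let $D_\Phi=\int_M\Phi(\mu_1/\lambda,\dots,\mu_r/\lambda)\lambda$, where $\lambda$ is
any positive density. For $r=2$ these are $f$-divergences, up to additive constants. By Jensen's
inequality they satisfy the data processing inequality: they do not increase when one Markov kernel is
applied to all $\mu_i$. The next result does not use the Main Theorem. Its proof follows the strategy of
Lempert \cite{Lem}, who treated convex functions invariant under Hamiltonian diffeomorphisms.

\begin{proposition*}
Every continuous, jointly convex, $\Diff_0(M)$-invariant function $F$ on $\Prob(M)^r$ is a supremum of
functions $D_\Phi$. Hence it satisfies the data processing inequality whenever the image densities lie
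in $\Prob(M)$.
\end{proposition*}

\begin{proof}
Let $\mathcal U$ be the set of $r$-tuples $u$ of continuous linear functionals on $\Ga(\Vol(M))$ such
that $\sum_i\langle u_i,\mu_i\rangle\le F(\mu_1,\dots,\mu_r)$ on $\Prob(M)^r$. This set is
$\Diff_0(M)$-invariant. By the Hahn--Banach theorem $F$ is the supremum of these minorants; constants
can be absorbed since $\mu_1(M)=1$.

Choose vector fields $X_1,\dots,X_N$ that span every tangent space, and let $\ps_t$, $t\in\R^N$, be the
composition of their flows for the times $t_1,\dots,t_N$. The maps $t\mapsto\ps_t(x)$ are submersions
near $t=0$. So the average of the operators $\ps_t^*$ against a smooth probability density supported
near $0$ has a smooth kernel. Applied to $u\in\mathcal U$, it gives a tuple of smooth functions in
$\mathcal U$, which converges weakly to $u$ as the support shrinks. Thus the smooth $u\in\mathcal U$
suffice for the supremum.

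For such a $u$ put $\Phi(h)=\max_{y\in M}\sum_iu_i(y)h_i$. Then $\sum_i\int_Mu_i\mu_i\le D_\Phi$, and it
remains to show $D_\Phi\le F$. Fix the $\mu_i=h_i\lambda$ and $\ep>0$. Cover $M$, up to
$\lambda$-measure $\ep$, by finitely many disjoint small closed balls $K_j$. If they are small enough,
there are non-empty open sets $V_j$ with $\sum_iu_i(y)h_i(x)\ge\Phi(h(x))-\ep$ for $x\in K_j$ and
$y\in V_j$. We can shrink the balls towards their centers by an isotopy, and since $m\ge2$ we can move
the centers to any distinct points. So some $\ps\in\Diff_0(M)$ maps each $K_j$ into $V_j$. Then
$F\ge\sum_i\int_M(u_i\circ\ps)\mu_i\ge D_\Phi-C\ep$, with $C$ independent of $\ep$.
\end{proof}

\subsection*{Relations to the cohomology of diffeomorphism groups.}
Let $M$ be oriented. By Stokes' theorem
\[
\Theta_\mu(\al_0,\dots,\al_m)=\int_Mf_0\,df_1\wedge\dots\wedge df_m
\]
is alternating. It is the infinitesimal form of the Bott--Thurston cocycle \cite{Bot}. In cohomology the
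invariants of higher weight disappear.

\begin{corollary*}
The cohomology of the $\Diff_0(M)$-invariant differential forms on $\Prob(M)$ is the free graded
commutative algebra generated by the class of $\Theta$.
\end{corollary*}

\begin{proof}
Consider the invariant tensor fields on $\Dens_+(M)$ that are integrals of a smooth differential
expression in $\mu$ and the arguments. They are exactly the $T^p$. Indeed, their kernels are supported
on the small diagonal, so only the partition with one block occurs; see step \thetag{5} below. Its
coefficient does not depend on $\mu(M)$, because we can change $\mu$ away from the supports of the
arguments. This class is stable under permutations, under differentiation in $\mu$, and under insertion
of the vector field $E(\mu)=\mu$. The pullback by $\mu\mapsto c\mu$ multiplies a field of weight $b$ by
$c^{1-b}$, so these operations preserve the weight.

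Thus the alternating local tensor fields of weight $b$ form a complex $V^b$, on which
$d\,i_E+i_Ed=1-b$. It is acyclic for $b\ge2$. If $p$ is a minor, then $T^p$ is symmetric in its
undifferentiated arguments, so $V^1=\R\Theta$. Similarly $V^0=\R\tau^1$. By the Main Theorem the
invariant forms on $\Prob(M)$ are the free graded commutative algebra on the complex
$\bigoplus_{b\ge1}V^b$, and the K\"unneth formula gives the result.
\end{proof}

\subsection*{Proof of the Main Theorem.}
We first identify the invariant operators on $\R^m$. Then we show that an invariant distribution on
$M^k$ is built from them, by removing one diagonal after the other. Finally we prove (i)--(iv). For a
vector field $X$ and an $n$-linear operator $P$ write
\[
(\L_XP)(f_1,\dots,f_n)=X\big(P(f_1,\dots,f_n)\big)-\sum_iP(f_1,\dots,Xf_i,\dots,f_n)\,.
\]

\noindent\thetag{1} {\em A polynomial $p\in S_n$ lies in $H_n$ if and only if $\L_XP=0$ for all
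divergence free vector fields $X$ on $\R^m$. In this case $\L_XP=0$ also for locally defined divergence
free $X$, and}
\[
D_{c,\ga}\,p:=\sum_{i=1}^n\xi_{ci}\,\p_{\xi_i}^\ga p=0\qquad
\text{\em for all multi-indices }\ga\ne0\text{ \em with }\ga_c=0\,.
\]

For such $c$ and $\ga$ the field $X=x^\ga\p_c$ is divergence free. For $f_i=e^{\xi_i\cdot x}$ we have
$Xf_i=\xi_{ci}\,\p_{\xi_i}^\ga f_i$, and therefore
\[
(\L_XP)(f_1,\dots,f_n)(0)=-D_{c,\ga}\,p(\xi)\,.
\]
Suppose that all these expressions vanish. Those with $|\ga|=1$ say that $p$ is annihilated by the
off-diagonal elementary matrices, so $p$ is $SL(m,\R)$-invariant. A homogeneous component of $p$ of
degree $e$ is then multiplied by $(\det A)^{e/m}$ when $\det A>0$. It depends polynomially on $A$, so
$b=e/m$ is an integer and the identity holds for all $A$. The second equation in $(**)$ is the case
$c=2$, $\ga=(2,0,\dots,0)$, and it passes to homogeneous components. Thus $p\in H_n$.

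For the converse we use the \emph{shears} $(\eta\cdot x)^rv$, where $\eta,v\in\R^m$ and $\eta\cdot v=0$.
They span the divergence free fields that are homogeneous polynomials of degree $r$; compare \cite{And}.
Indeed, by the Poincar\'e lemma such a field is a sum of fields $(\p_ch)\p_a-(\p_ah)\p_c$ with $h$
homogeneous of degree $r+1$. Each $h$ is a linear combination of powers $(\eta\cdot x)^{r+1}$, and these
give shears.

Let $p\in H_n$. The polynomial fields $X$ with $\L_XP=0$ form a Lie algebra $\mathfrak a$. It is stable
under $SL(m,\R)$ and contains the constant and the traceless linear fields. For $X=x_1^2\p_2$ the
operator $\L_XP$ has constant coefficients, since $[\p_a,X]\in\mathfrak a$, and it vanishes at $0$ by
$(**)$. So $X\in\mathfrak a$. Every shear of degree $r$ is a multiple of an $SL(m,\R)$-transform of
$x_1^r\p_2$. Hence $\mathfrak a$ contains all quadratic divergence free fields, and the relation
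\[
[\,x_1^2\p_1-2x_1x_2\p_2\,,\;x_1^r\p_2\,]=(r+2)\,x_1^{r+1}\p_2
\]
shows inductively that it contains all polynomial divergence free fields. At a given point $\L_XP$
depends only on a finite jet of $X$, and the Taylor polynomials of a divergence free field are
divergence free. This proves \thetag{1}.

\noindent\thetag{2} {\em Let $p\in H_n^b$, and let $\ph$ be a local diffeomorphism of $\R^m$ with
constant Jacobian determinant $\ep=\pm1$. Then
$P(f_1\circ\ph,\dots,f_n\circ\ph)=\ep^b\,P(f_1,\dots,f_n)\circ\ph$.}

For affine $\ph$ this is the first equation in $(**)$. So it is enough to check the identity at $0$ when
$\ph(0)=0$ and $d\ph(0)=\on{Id}$. The maps $\ph_t(x)=\ph(tx)/t$ form a smooth path of volume preserving
embeddings of a small ball, from $\ph_0=\on{Id}$ to $\ph_1=\ph$. The field
$X_t=(d\ph_t)^{-1}\p_t\ph_t$ is divergence free and vanishes at $0$, and
$\p_t(f\circ\ph_t)=X_t(f\circ\ph_t)$. By \thetag{1},
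\[
\p_t\,P(f_1\circ\ph_t,\dots,f_n\circ\ph_t)(0)=X_t\big(P(f_1\circ\ph_t,\dots,f_n\circ\ph_t)\big)(0)=0\,.
\]

It follows that $P_\mu$ and $T^p$ are well defined. A diffeomorphism of $M$ preserves $T^p$, except that
it changes the sign if it reverses the orientation and $b$ is odd. So all tensor fields listed in the
Main Theorem are $\G$-invariant.

Now fix $\mu\in\Dens_+(M)$. By the Schwartz kernel theorem, a continuous $k$-linear form in
$f_1,\dots,f_k$ is a distribution $T$ on $M^k$. We call $T$ \emph{$\mu$-invariant} if
\[
\big\langle T,(X^{(1)}+\dots+X^{(k)})\ps\big\rangle=0
\]
for all $\ps\in C^\infty(M^k)$ and all $X$ with $\on{div}^\mu X=0$, where $X^{(i)}$ acts on the $i$-th
factor. The value at $\mu$ of a $\G$-invariant tensor field has this property. To see this,
differentiate along the flow of $X$ and use that the products $f_1\otimes\dots\otimes f_k$ span a dense
subspace.

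For a partition $\pi$, let $\De_\pi\subseteq M^k$ consist of the points whose components agree within
each block. It contains the support of $T_\mu^{\pi,p}$. Let $Z_r$ be the union of the $\De_\pi$ with at
most $r$ blocks, so that $Z_k=M^k$ and $Z_0=\emptyset$. A \emph{$\pi$-box} is a set
$W=\prod_{i=1}^kU_{B(i)}$, where $B(i)$ is the block containing $i$, and the $U_B$, $B\in\pi$, are
disjoint open balls in $\mu$-charts. If $\De_{\pi'}$ meets $W$, then $\pi'$ refines $\pi$. So if $\pi$
has $r$ blocks, it is the only partition with at most $r$ blocks whose diagonal meets $W$.

\noindent\thetag{3} {\em Let $T$ be $\mu$-invariant and supported in $Z_r$. Let $\pi$ have $r$ blocks
and let $W$ be a $\pi$-box. Then $T|W=T_\mu^{\pi,p}|W$ for a unique $p\in H_\pi$, where each $U_B$ is
oriented by its chart.}

We first show that the blocks can be moved separately, using the cut-off construction of \cite{BBM}. Let
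$\ps\in C_c^\infty(W)$ and $B\in\pi$, and let $Y$ be a divergence free field on $U_B$. Since $m\ge2$, we
have $i_Y(dx_1\wedge\dots\wedge dx_m)=d\om$ for an $(m-2)$-form $\om$. Choose $g\in C_c^\infty(U_B)$
equal to $1$ near the projections of $\on{supp}\ps$ to the factors $i\in B$. The form $d(g\om)$
corresponds to a divergence free field $X$ on $M$ with support in $U_B$, and
$\sum_iX^{(i)}\ps=\sum_{i\in B}Y^{(i)}\ps$. Hence
\begin{equation}\tag{$\dagger$}
\Big\langle T,\sum_{i\in B}Y^{(i)}\ps\Big\rangle=0\,.
\end{equation}

Let $x^{(i)}\in\R^m$ be the coordinates on the $i$-th factor of $W$. We use the linear coordinates
$u_B=x^{(\min B)}$ for $B\in\pi$, and $y_i=x^{(i)}-u_{B(i)}$ for the remaining $i$. Then $T|W$ is
supported in $\{y=0\}$. By the structure theorem for distributions supported in a subspace
\cite[Theorem 2.3.5]{Hor} and a partition of unity,
\[
\langle T,\ps\rangle=\sum_\ga\big\langle A_\ga,\p_y^\ga\ps|_{y=0}\big\rangle
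\]
for a unique locally finite family of distributions $A_\ga$ on $\prod_BU_B$. For constant $Y$ the
operator $\sum_{i\in B}Y^{(i)}$ is a derivative with respect to $u_B$. So by $(\dagger)$ and uniqueness
all first derivatives of all $A_\ga$ vanish. Thus the $A_\ga$ are constants, and only finitely many are
non-zero. This says that $T|W$ is given by the formula for $T_\mu^{\pi,p}$ with some
$p\in\bigotimes_BS_{|B|-1}$.

For each non-empty open $U\subseteq\R^m$, the functionals $q\mapsto\int f_0\,Q(f_1,\dots,f_n)\,dx$ with
$f_i\in C_c^\infty(U)$ separate the points of $S_n$. Their tensor products therefore separate the points
of any tensor product of such spaces. In particular $p$ is unique.

Fix $B$ and the functions $f_i\in C_c^\infty(U_{B(i)})$ for $i\notin B$. In the remaining arguments,
renamed $g_0,\dots,g_n$, the form $T$ equals $\int g_0\,Q(g_1,\dots,g_n)\,dx$, where $q\in S_n$ is the
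corresponding contraction of $p$. Integration by parts turns $(\dagger)$ into
$\int g_0\,(\L_YQ)(g_1,\dots,g_n)\,dx=0$. So $\L_YQ=0$ on $U_B$ for all divergence free $Y$, and by
translation on $\R^m$. By \thetag{1} we get $q\in H_n$. As the contracting functionals separate points,
$p\in H_{|B|-1}\otimes\bigotimes_{B'\ne B}S_{|B'|-1}$. This holds for every $B$, and so $p\in H_\pi$.

\noindent\thetag{4} {\em If $M$ is oriented and only positively oriented charts are used, then $p$ in
\thetag{3} is the same for all $\pi$-boxes. If $M$ is not orientable, then $p$ is the same for all
$\pi$-boxes and all charts, and only even weights occur in it.}

Let $\tilde M=M$ in the first case, and let $\tilde M$ be the orientation double cover in the second.
Then $\tilde M$ is connected. Let $C\subseteq\tilde M^r$ be the set of tuples $(z_B)_{B\in\pi}$ with
distinct images in $M$. Its complement is a finite union of closed submanifolds of codimension $m\ge2$,
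so $C$ is connected. Given $z\in C$, choose a $\pi$-box around the image points whose charts have the
orientations prescribed by $z$, and let $p(z)$ be given by \thetag{3}. By \thetag{2} and uniqueness,
$p(z)$ does not depend on this choice and is locally constant. Hence it is constant. In the second case,
reversing the orientation at $z_B$ multiplies a component of weight $b_B$ in the block $B$ by
$(-1)^{b_B}$. So the components with an odd weight vanish.

\noindent\thetag{5} {\em Every $\mu$-invariant distribution on $M^k$ is a sum
$\sum_\pi T_\mu^{\pi,p_\pi}$ with unique $p_\pi\in H_\pi^{\Diff_0(M)}$. If it is supported in $Z_r$,
only partitions with at most $r$ blocks occur.}

Let $T$ be supported in $Z_r$. For each $\pi$ with $r$ blocks, \thetag{3} and \thetag{4} give an element
$p_\pi$ for which $T_\mu^{\pi,p_\pi}$ is defined and $\mu$-invariant on all of $M^k$. The difference
$T-\sum_{|\pi|=r}T_\mu^{\pi,p_\pi}$ vanishes on all boxes of these partitions, and these boxes cover
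$Z_r\setminus Z_{r-1}$. So the difference is supported in $Z_{r-1}$, and existence follows by induction
on $r$. Suppose that a non-trivial sum vanishes, and take $\pi$ with the largest number of blocks among
those with $p_\pi\ne0$. On a $\pi$-box all other terms vanish, which contradicts the uniqueness in
\thetag{3}.

\noindent\thetag{6} {\em The classification holds on $\Dens_+(M)$ and on $\Prob(M)$.}

Let $T$ be a $\G$-invariant tensor field on $\Dens_+(M)$, and fix $\mu_0\in\Prob(M)$. Step \thetag{5} at
$\mu=c\mu_0$ defines $p_\pi(c)$. By Moser's theorem the resulting formula holds at every density of
mass $c$. If $\G$ contains an orientation reversing map, uniqueness shows that the components of odd
total weight vanish. A term with $r$ blocks and total weight $b$ is homogeneous of degree $r-b$ under
$\mu\mapsto c\mu$. So by (ii), which is proved below, the coordinates of $p_\pi(c)$ are, up to powers of
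$c$, fixed linear combinations of finitely many values of $T_{c\mu_0}$. This gives the statement on
smoothness.

Let $\Pi\al=\al-\mu(M)^{-1}(\int_M\al)\mu$. An invariant tensor field $T$ on $\Prob(M)$ has the
invariant extension $T_{\mu/\mu(M)}(\Pi\al_1,\dots,\Pi\al_k)$ to $\Dens_+(M)$. We expand the extension
and restrict it again. The terms with a one-element block disappear, and we get the required sum.

For uniqueness, let $T$ be a sum over partitions without one-element blocks that vanishes on
$T_\mu\Prob(M)$. Expanding $T_\mu(\Pi\al_1,\dots,\Pi\al_k)=0$ expresses $T_\mu(\al_1,\dots,\al_k)$ as a
sum of terms, each of which is a product of at least one factor $\int_M\al_i$ and a $\mu$-invariant form
in the other arguments. By \thetag{5} these terms involve only partitions with a one-element block. The
uniqueness in \thetag{5} now shows that all coefficients of $T$ vanish.

\noindent\thetag{7} {\em Statements \textup{(i)} and \textup{(ii)} hold.}

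A polynomial of weight $0$ is constant. For $b=1$ the first equation in $(**)$ says that $p$ is
multilinear and alternating in the rows of $\xi$, and then the second is automatic. This is (i).

For (ii) we freeze some variables at a generic value, in the spirit of the finiteness proof in
\cite{BEG}. Let $0\ne p\in H_n^b$. Fix the rows $2,\dots,m$ of $\xi$ such that $q_i:=\xi_{2i}>0$ for all
$i$, and such that $p$ becomes a non-zero polynomial $\tilde p$ in the first row. It is homogeneous of
degree $b$. Put $N_j(z)=\sum_iq_iz_i^j$. By \thetag{1} we have $N_j(\p)\tilde p=0$ for all $j\ge1$. So
the ideal $I=(N_1,\dots,N_n)\subseteq\mathbb C[z_1,\dots,z_n]$ does not contain all forms of degree $b$.

Suppose that $z\ne0$ is a zero of $I$, and let $w_1,\dots,w_l$ be the distinct non-zero values of its
coordinates. Then $\sum_\nu Q_\nu w_\nu^j=0$ for $j=1,\dots,l$, with all $Q_\nu>0$. This is impossible
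by Vandermonde's determinant. Thus $0$ is the only zero, and $N_1,\dots,N_n$ is a regular sequence. The
Hilbert series of $\mathbb C[z]/I$ is therefore $\prod_{j=1}^n(1+t+\dots+t^{j-1})$, and
$b\le n(n-1)/2$.

\noindent\thetag{8} {\em Statement \textup{(iii)} holds.}

We reduce it to a case of Weyl's vanishing theorem for traceless tensors \cite[Chapter V]{Wey}, which we
prove directly. Let $0\ne p\in H^b_n$ with $b\ge2$, and put $d=m-1$. Fix the last row such that
$q_i:=\xi_{mi}>0$ for all $i$, and such that $p$ becomes a non-zero polynomial $\tilde p$ in the
$d\x n$ matrix $\ze_{ai}=\xi_{ai}/\sqrt{q_i}$. The equations $D_{m,\ga}\,p=0$ with $|\ga|=1,2$ read
\[
\sum_i\sqrt{q_i}\,\frac{\p\tilde p}{\p\ze_{ai}}=0\,,\qquad
\sum_i\frac{\p^2\tilde p}{\p\ze_{ai}\,\p\ze_{ci}}=0\qquad(1\le a,c\le d)\,.
\]
Multiplying $\ze$ from the right by an orthogonal matrix preserves the second set of equations. After
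such a change the first set says that $\tilde p$ does not depend on the last column. So we regard
$\tilde p$ as a polynomial on $d\x(n-1)$ matrices. It satisfies
$\tilde p(A\ze)=(\det A)^b\,\tilde p(\ze)$ for $A\in GL(d,\R)$.

A matrix at which $\tilde p\ne0$ has independent rows, since otherwise it is fixed by some $A$ with
$\det A=2$. We may take the rows orthonormal, and after another orthogonal change we may take the matrix
to be $(\on{Id}\,|\,0)$. Write $\ze=(\ze'|\ze'')$ with $\ze'$ of size $d\x d$, and let $\p'$ and $\p''$
be the corresponding matrices of partial derivatives. Then $\tilde p(\ze'|0)=C(\det\ze')^b$ with
$C\ne0$. Since $h(\p)h>0$ for each non-zero real homogeneous polynomial $h$, we get
\[
(\det\p')^b\,\tilde p=C\,(\det\p')^b(\det\ze')^b\ne0\,.
\]
On the other hand, the entries of $\p'\p'^\top+\p''\p''^\top$ annihilate $\tilde p$. Therefore
\[
(\det\p')^2\,\tilde p=\det(-\p''\p''^\top)\,\tilde p\,.
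\]
As $b\ge2$, the last determinant is not zero. So $\p''$ has at least $d$ columns. This means
$n-1\ge2d$, or $n\ge2m-1$.

Conversely, for $n\ge2m-1$ the operator
\[
\big\{f_1,\dots,f_{m-1},\{f_m,\dots,f_{2m-1}\}\big\}\,f_{2m}\cdots f_n
\]
commutes with divergence free fields and has weight $2$. It does not vanish for $f_a=f_{m-1+a}=x_a$
($a<m$), $f_{2m-1}=x_m^2$, and $f_i=1$ otherwise.

\noindent\thetag{9} {\em Statement \textup{(iv)} holds.}

We use the arguments as coordinates, as is done for a single argument in \cite{RS}. Let the $f_i$ be
linear combinations of $g_1,\dots,g_{m-1}$. Near a point where the $dg_a$ are independent, $(*)$ gives a
$\mu$-chart whose first $m-1$ coordinates are the $g_a$, up to constants. In this chart $\p_mf_i=0$ for
all $i$. Every monomial of $p$ contains a variable of the last row, so $P_\mu(f_1,\dots,f_n)=0$ there.
The value of $P_\mu(f_1,\dots,f_n)$ at any point is a polynomial in the jets of the $g_a$, and the jets
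with independent differentials are dense. Hence it vanishes everywhere, and the Main Theorem is proved.
\qed

\subsection*{Brackets and Wronskians.}
One might try to repair Michor's conjecture by allowing iterated brackets. This works only if one also
allows division. A \emph{bracket polynomial} is an expression built from linear combinations, products
and brackets.

\begin{proposition*}
For each $p\in H_n$ there are an integer $N$ and a bracket polynomial $Q$ such that, for all functions
$f_i$ and $g_a$ on $\R^m$,
\[
\{g_1,\dots,g_m\}^N\,P(f_1,\dots,f_n)=Q(g_1,\dots,g_m,f_1,\dots,f_n)\,.
\]
However, no finite set of operators with symbols in $\bigcup_nH_n$ generates all of them by composition,
permutation of arguments and linear combination.
\end{proposition*}

\begin{proof}
Near a point where $J=\{g_1,\dots,g_m\}\ne0$, the $g_a$ are coordinates. In them the volume form is
$J^{-1}dg_1\wedge\dots\wedge dg_m$, and $\p h/\p g_a=J^{-1}\{g_1,\dots,h,\dots,g_m\}$ with $h$ in the
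$a$-th place. By $(*)$, step \thetag{2} and the chain rule, $P(f_1,\dots,f_n)$ is a universal polynomial
in $J^{\pm1}$ and the $g$-derivatives of $J$ and the $f_i$. Clearing denominators gives the identity. It
extends to the jets with $J=0$ by continuity.

For the second statement we use the generalized Wronskians, see for instance \cite{Kis},
\[
W_r(f_1,\dots,f_n)=\det\big(\p^\ga f_i\big)_{1\le|\ga|\le r,\;1\le i\le n}\,,\qquad
n=\tbinom{m+r}{m}-1\,.
\]
They do not vanish on the monomials. A local diffeomorphism $\ph$ acts on $r$-jets modulo constants by a
block triangular matrix whose diagonal blocks are the symmetric powers of $d\ph$. So $W_r$ is invariant
when $\det d\ph=1$, and its symbol lies in $H_n^b$ with
\[
b=\sum_{|\ga|\le r}\ga_1=\tbinom{m+r}{m+1}=\frac{r(n+1)}{m+1}\,.
\]
By (ii), the operators with $1\le n\le n_0$ arguments satisfy $b\le\frac{n_0}2(n-1)$. Both $b$ and $n-1$
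are additive under composition, so all their composites satisfy the same inequality. Inserting constants
adds nothing, since it again gives operators with at most $n_0$ arguments. For large $r$ the operator
$W_r$ violates the inequality.
\end{proof}

\subsection*{Invariant tensor fields on $\Prob(S^1)$.}
On the circle a divergence free field cannot be cut off, so step \thetag{3} fails, and so does the
theorem. The stabilizer of $d\theta/2\pi$ in $\Diff_0(S^1)$ is the rotation group. Hence the
$\Diff_0(S^1)$-invariant $k$-tensor fields on $\Prob(S^1)$ correspond to the forms
\[
\sum_{\substack{j_1+\dots+j_k=0\\ j_i\ne0}}c(j_1,\dots,j_k)\,\hat f_1(j_1)\cdots\hat f_k(j_k)\,,
\]
where $\hat f$ denotes Fourier coefficients, and $c$ has polynomial growth and satisfies
$c(-j)=\overline{c(j)}$. They form an infinite-dimensional space for every $k\ge2$.

\end{document}
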